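\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage[breaklinks=true]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\DIST}{\mathtt{DIST}}
\newcommand{\APP}{\mathtt{APP}}
\newcommand{\ORD}{\mathtt{ORD}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\Quarter}{\textsc{QuarterMatch}}
\newcommand{\Group}{\textsc{GroupMatch}}

\title{\bf A Short Proof of Optimal Distortion for\\ Facility Assignment on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of assigning agents to capacitated facilities on a line when the locations of the agents are hidden. An algorithm sees the agents' rankings ($\ORD$), their threshold approval sets ($\APP$), and the distances between the facilities ($\DIST$). Gkatzelis, Karimi, Rewinski, Shamsipour and Voudouris proved that the best distortion of a deterministic algorithm in this model is $2$, by a recursive decomposition into special instances. We give a short proof. Place each agent a quarter of the way from her favorite facility to the approved facility farthest from it, and match from left to right. A detour through this point at most doubles her distance to any facility, and the bound follows by summing over the agents. The same calculation leads to distortion $2$ when only the order of the facilities is known.
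\end{abstract}

\section{Introduction}

Assigning students to schools, or clients to service points, is naturally modeled as a minimum-cost matching problem in a metric space. On a line the problem is solved by sorting, provided that all locations are known. Often, however, the agents report only their preferences. The resulting loss is measured by the \emph{distortion} of an algorithm, the worst-case ratio between the cost of its matching and the optimal cost \citep{PR06,survey}.

With rankings alone ($\ORD$), the optimal deterministic distortion on the line is $3$ \citep{FGLRV25}. \citet{GKRSV26} showed that it drops to $2$ if the algorithm also knows the distances between facilities ($\DIST$) and which facilities each agent finds nearly as good as her favorite ($\APP$). Their algorithm recursively splits an instance according to the supply and demand of prefixes of the facilities. It relies on three subroutines: one for two facilities, one for three facilities and agents with a common favorite, and one for so-called demand-monotone instances. The three-facility subroutine alone needs two geometric regimes, several classes of agents in each, and a cycle decomposition. This raises the following question:
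\begin{center}
\em Can distortion $2$ be achieved, and proved, by looking at one agent at a time?
\end{center}

\subsection{Our Contribution}

We answer this question positively, and obtain a self-contained proof of the main result of \citet[Theorems 5.6 and 5.7]{GKRSV26}.

\begin{theorem}\label{thm:main}
On the line, there is a deterministic algorithm that uses $\DIST+\APP+\ORD$ information with threshold $\alpha=3$ and has distortion at most $2$, for any number of facilities and any capacities. For every threshold $\alpha\ge1$ and every number $f\ge 3$ of facilities, no deterministic algorithm with this information has distortion less than $2$.
\end{theorem}

Our algorithm computes a \emph{proxy} location for each agent from her own report, and then sorts. Its analysis consists of one inequality about a single agent and a single facility (\cref{lem:detour}), followed by a one-line summation. Capacities play no role in the inequality, so there is no need to decompose the instance or to track how the computed matching differs from an optimal one. The proof is in \cref{sec:upper}. The lower bound, in \cref{sec:lower}, is a condensed form of the original constructions.

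\citet{GKRSV26} also state that the left-to-right order of the facilities can replace $\DIST$ in the upper bound. As written, their three-facility subroutine additionally needs to know which of two adjacent gaps between facilities is longer. In \cref{sec:order} we prove the order-only statement with no such comparison. That section is not needed for \cref{thm:main}.

\subsection{Related Work}

The idea of solving a proxy instance comes from \citet{AZ21}. They move every agent to her favorite facility and obtain distortion $3$ with $\DIST+\ORD$ in any metric; see \citet{V26} for a recent use with fairness objectives. \citet{AFJV25} studied the threshold approvals used here for single-winner voting. Building on their work, \citet[Theorem 3.2]{GKRSV26} minimize virtual distances measured from the approval sets, which gives distortion $1+\sqrt2$ with $\DIST+\APP$. Our summation step follows these arguments. What is new is the choice of a proxy that need not be a facility, and the inequality that it satisfies.

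The distortion of minimum-cost metric matching was first studied by \citet{CFFHT24}. For rankings alone in general metrics, \citet{ACR23} proved a lower bound of $\Omega(\log n)$ and a deterministic upper bound of $O(n^2)$, and \citet{CHHHR26} recently achieved sublinear expected distortion. On the line, \citet{FGLRV25} reach distortion $3$ by sorting the agents by their favorites, and \citet{HR26} extend their algorithm to use predictions. We do not know of another proof of \cref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents and $f\ge2$ facilities on the real line. Agent $i$ is at an unknown point $p_i$. We denote a facility and its location by the same symbol, and write $d(i,x)=|p_i-x|$. Locations may coincide. The facilities have positive integer capacities that sum to $n$, and we call each unit of capacity a \emph{slot}. A \emph{matching} $\bmu$ gives each agent her own slot. If $\mu_i$ is the facility of agent $i$, the \emph{social cost} is $\SC(\bmu)=\sum_i d(i,\mu_i)$.

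Besides the capacities, an algorithm receives the following information.
\begin{itemize}
\item $\ORD$: the ranking $\succ_i$ of the facilities by distance from each agent $i$, with ties broken arbitrarily. Her first choice is denoted by $t_i$.
\item $\APP$: the approval set $A_i=\{x: d(i,x)\le\alpha\, d(i,t_i)\}$ of each agent $i$, where the threshold $\alpha\ge1$ is fixed in advance by the designer.
\item $\DIST$: the distances between facilities. These determine their locations up to translation and reflection, so we treat the locations as known.
\end{itemize}
The \emph{distortion} of an algorithm is the infimum of all $\rho$ such that, on every instance, its output $\bmu$ and an optimal matching $\bo$ satisfy $\SC(\bmu)\le\rho\cdot\SC(\bo)$.

We need one standard fact, which also appears in \citep{FGLRV25}.

\begin{lemma}\label{lem:sort}
Given points $a_1\le\dots\le a_n$, matching $a_k$ to the $k$-th slot from the left, for every $k$, minimizes the total distance.
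\end{lemma}

\begin{proof}
For $x\le y$, the function $a\mapsto|a-x|-|a-y|$ is nondecreasing. Hence $|a-x|+|b-y|\le|a-y|+|b-x|$ whenever $a\le b$. So we can sort any matching by swapping inverted pairs, without increasing its cost.
\end{proof}

\section{Distance, Approval, and Ordinal Information}

In this section we prove \cref{thm:main}, starting with the upper bound.

\subsection{Upper Bound for General Instances}\label{sec:upper}

Our algorithm, \Quarter\ (\cref{alg:quarter}), uses the approval set of an agent to shift her away from her favorite facility. An agent who approves nothing else is not shifted.

\begin{algorithm}[ht]
\caption{\Quarter}\label{alg:quarter}
\begin{algorithmic}[1]
\Require $\DIST$, $\ORD$, and $\APP$ information with threshold $\alpha=3$.
\Ensure Matching $\bmu$.
\For{each agent $i$}
\State $z_i\gets$ the facility in $A_i$ farthest from $t_i$ (the highest-ranked one, if there are several).
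\State $q_i\gets \frac34\, t_i+\frac14\, z_i$.
\EndFor
\State Sort the agents by $q_i$, and match them in this order to the slots from left to right.
\end{algorithmic}
\end{algorithm}

The proxy $q_i$ need not be close to $p_i$, and may even lie on the wrong side of $t_i$. Still, passing through it is never expensive.

\begin{lemma}\label{lem:detour}
For every agent $i$ and every facility $x$,
\[
|p_i-q_i|+|q_i-x|\le 2\,|p_i-x|.
\]
\end{lemma}

\begin{proof}
Drop the index $i$. Translate the line so that $t=0$, and thus $z=4q$. Reflect it so that either $q>0$, or $q=0$ and $p\le0$. Since $0$ is a closest facility and $z$ is approved, we have $|p|\le|4q-p|\le3|p|$. This gives
\[
q\le p\le 2q\quad\text{if } p>0,
\qquad\qquad
2q\le|p|\quad\text{if } p\le0.
\]
By the triangle inequality, $|p-q|+|q-x|\le 2|p-q|+|p-x|$. So the claim holds whenever $2|p-q|\le|p-x|$, which is what we check in the first and third cases.

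\medskip\noindent
{\bf (case 1) $p>0$.} Then $2|p-q|=2p-2q\le p\le|p-x|$.

\medskip\noindent
{\bf (case 2) $p\le0$ and $x\ge0$.} Then $|p-q|+|q-x|\le|p|+2q+x\le2|p|+x\le2|p-x|$.

\medskip\noindent
{\bf (case 3) $p\le0$ and $x<0$.} Since $x$ is no closer to $p$ than $0$ is, $x\le2p\le-4q$. If $x$ were approved, the choice of $z$ would force $x=-4q=-z$. But then $x\succ z$, contrary to the tie-breaking rule. So $x$ is not approved, and $|p-x|>3|p|\ge2|p|+2q=2|p-q|$.
\end{proof}

\begin{theorem}\label{thm:upper}
The distortion of \Quarter\ is at most $2$.
\end{theorem}

\begin{proof}
Let $\bmu$ be the output and $\bo$ an optimal matching. By the triangle inequality, \cref{lem:sort} applied to the proxies, and \cref{lem:detour}, in this order,
\[
\SC(\bmu)\le\sum_i\big(|p_i-q_i|+|q_i-\mu_i|\big)
\le\sum_i\big(|p_i-q_i|+|q_i-o_i|\big)
\le2\cdot\SC(\bo).\qedhere
\]
\end{proof}

The fraction $\frac14$ is the only one for which \cref{lem:detour} holds. With facilities at $0$ and $4$, an agent who ranks $0$ first and approves both may be at $2$ or at $-2$. The inequality for $(p,x)=(2,4)$ requires $q\ge1$, and for $(p,x)=(-2,0)$ it requires $q\le1$.

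\subsection{Tight Lower Bound}\label{sec:lower}

The following argument merges the two instances of \citet[Lemma 4.3 and Theorem 5.7]{GKRSV26}. It completes the proof of \cref{thm:main}.

\begin{theorem}\label{thm:lower}
For every $\alpha\ge1$ and $f\ge3$, every deterministic algorithm that uses $\DIST+\APP+\ORD$ information has distortion at least $2$ on instances with $f$ facilities.
\end{theorem}

\begin{proof}
Let $h=(\alpha+1)/2$. Set $\lambda=h+1$ and $y=-\lambda$ if $\alpha<3$, and set $\lambda=\alpha^2$ and $y=1$ otherwise. Place the facilities at $1,\alpha,-\lambda,-2\lambda,\dots,-(f-2)\lambda$. Facilities $y$ and $\alpha$ have capacity $m$, and the others have capacity $1$. Every agent ranks the facilities in the listed order and approves exactly the first two. Since $\lambda>\alpha$ and $\lambda>\alpha(\alpha-1)/2$, this report is consistent with both of the locations $0$ and $h$.

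Given the output of the algorithm, put the $m$ agents matched to $\alpha$ at $0$, and all other agents at $h$. The cost of the output is $m(\alpha+|h-y|)+K$, where $K$ does not depend on $m$. Exchanging the agents matched to $\alpha$ with those matched to $y$ gives cost $m(|y|+\alpha-h)+K$. As $m\to\infty$, the ratio of these costs tends to $\frac{2\alpha+2}{\alpha+1}=2$ if $\alpha<3$, and to $\frac{3\alpha-1}{\alpha+1}\ge2$ otherwise.
\end{proof}

\section{A Note on Using Only the Order of the Facilities}\label{sec:order}

We now suppose that the algorithm is given the left-to-right order of the facilities instead of $\DIST$. As in the general algorithm of \citet{GKRSV26}, their locations are assumed to be distinct. The proxies can no longer be computed, but they can still be used in the analysis.

A \emph{group} is the set of all agents with a given first choice and a given second choice. \Group\ (\cref{alg:group}) divides the slots among the groups, and then serves each group by priorities based on approvals. These priorities are related to those in the two- and three-facility subroutines of \citet{GKRSV26}.

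\begin{algorithm}[ht]
\caption{\Group}\label{alg:group}
\begin{algorithmic}[1]
\Require The order of the facilities, $\ORD$, and $\APP$ information with threshold $\alpha=3$.
\Ensure Matching $\bmu$.
\State Order the groups from left to right by first choice, and then by second choice.
\State In this order, give each group as many slots as it has agents, from left to right.
\For{each group, with first choice $t$ and second choice $s>t$ (mirror the steps if $s<t$)}
\State $P\gets$ its agents who approve only $t$.
\State $B\gets$ its agents who approve some facility to the left of $t$.
\State Match agents of $B$ to the group's slots left of $t$, until either run out.
\State Match its other agents to its other slots from left to right, starting with $P$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:order}
The distortion of \Group\ is at most $2$.
\end{theorem}

\begin{proof}
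If $p_i<p_j$, $x<y$ and $y\succ_i x$, then $y\succ_j x$. So sorting the agents by true location, with ties broken by the order of the groups, lists the groups in the same order as the algorithm. By \cref{lem:sort}, some optimal matching $\bo$ gives every group the same slots as the output $\bmu$.

Fix a group. It suffices to find costs $C_i$ with
\begin{equation}\label{eq:sandwich}
d(i,x)\le C_i(x)\le2\,d(i,x)\qquad\text{for all $i$ in the group and all facilities $x$},
\end{equation}
whose sum $\bmu$ minimizes among the matchings of the group to its slots. Indeed, summing over the group then gives $\sum_i d(i,\mu_i)\le\sum_i C_i(\mu_i)\le\sum_i C_i(o_i)\le2\sum_i d(i,o_i)$.

\medskip\noindent
{\bf The costs.}
Normalize so that $t=0$ and $s=4$. Then $p_i\le2$, and no facility lies strictly between $0$ and $4$, as it would be ranked above $s$. Every facility $x<0$ is ranked below $t$ and $s$, and so
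\begin{equation}\label{eq:left}
d(i,x)=p_i-x\ge4-p_i\ge2.
\end{equation}
Let $q_i=0$ for $i\in P$, let $q_i=1$ otherwise, and put $D_i(x)=|p_i-q_i|+|q_i-x|$. Then $D_i$ satisfies \eqref{eq:sandwich}, except possibly when $i\in B$ and $x<0$. For $i\in P$ this is \cref{lem:detour}. Any other agent approves $s$, so we can repeat the proof of that lemma with $z=s$. Beyond the fact that $z$ is approved, the proof used the choice of $z$ only to show, in case 3, that $x$ is not approved. For $i\notin B$ this holds by definition.

Set $C_i(x)=D_i(x)$ for $x\ge0$. If no facility is negative, we need no further costs; set $\beta=2$. Otherwise, let $-r$ be the rightmost negative facility, and define $C_i(x)$ for $x<0$ as follows.
\begin{itemize}
\item If $r\le4$, set $\beta=2$, and let $C_i(x)=D_i(x)$ for $i\in B$ and $C_i(x)=D_i(x)+2$ for $i\notin B$. By \eqref{eq:left} at $-r$, we have $p_i\ge0$, and thus $p_i\ge1$ for agents who approve $s$. Hence $D_i(x)=d(i,x)$, and \eqref{eq:sandwich} follows from $d(i,x)\ge2$.

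\item If $r>4$, set $\beta=r/2$, and let $C_i(x)=D_i(x)-\beta$ for $i\in B$ and $C_i(x)=D_i(x)$ for $i\notin B$. An agent $i\in B$ approves $-r$, so $p_i+r\le3|p_i|$. As $2p_i\le4<r$, this forces $p_i\le-r/4$. Also $p_i\ge2-r/2$, by \eqref{eq:left} at $-r$. Therefore $C_i(x)-d(i,x)=2-2p_i-r/2$ lies between $2$ and $r/2-2$, while $d(i,x)\ge p_i+r\ge r/2+2$. This proves \eqref{eq:sandwich}.
\end{itemize}

\noindent
{\bf Optimality.}
Observe that $|q_i-x|=q_i+|x|$, except when $i\notin P$ and $x>0$, in which case it is smaller by $2$. For a matching of the group to its slots, let $u$ count the agents of $B$ in negative slots, and let $v$ count the agents outside $P$ in positive slots. Its total $C$-cost is then a constant minus
\[
\beta u+2v=(\beta-2)u+2(u+v),\qquad\text{where }\beta\ge2.
\]
The algorithm maximizes $u$ by construction, and it also maximizes $u+v$. If no agent of $P$ gets a positive slot, then $v$ is as large as possible. Otherwise, every agent outside $P$ who is matched in the last step gets a positive slot, so $u+v$ counts all agents outside $P$. Hence $\bmu$ minimizes the total $C$-cost.
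\end{proof}

\section{Conclusion and Future Directions}

The upper bound of $2$ comes down to a fact about a single agent: her report determines a point through which every trip to a facility is at most twice as long. Since \cref{lem:detour} does not involve the capacities, the proof of \cref{thm:upper} applies under any constraints on the assignment, as long as sorting is replaced by an optimal solution of the proxy instance. It would be interesting to know whether suitable proxies exist in trees, and whether rankings can improve the bound of $1+\sqrt2$ of \citet{GKRSV26} in general metrics.

\end{document}
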